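\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PG}{\mathrm{PSL}_{q}(2,\Z)}

\begin{document}

\title[Traces in the $q$-deformed modular group]{Traces in the $q$-deformed modular group: palindromicity and positivity in one induction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{$q$-analogues, modular group, traces, palindromic polynomials, quadratic irrationals}

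\begin{abstract}
Leclere and Morier-Genoud showed that, up to a signed power of $q$, every trace in the $q$-deformed modular group is a palindrome with positive coefficients. We obtain both properties from one short induction on words in two matrices. It uses only the cyclic invariance of the trace and the relations $U^2=U-\Id$ and $V^2=-\Id$, in which $q$ does not appear. We also recover their description of the $q$-deformed quadratic irrationals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-deformed real numbers of Morier-Genoud and Ovsienko \cite{MGO20}, \cite{MGO22} are governed by the two matrices
$$
R_{q}:=\begin{pmatrix} q&1\\ 0&1\end{pmatrix},
\qquad
S_{q}:=\begin{pmatrix} 0&-q^{-1}\\ 1&0\end{pmatrix}.
$$
Taken modulo the scalars $\pm q^N$, $N\in\Z$, they generate the $q$-deformed modular group $\PG$. A Laurent polynomial $P$ is called a \emph{palindrome} if $P(q)=q^kP(q^{-1})$ for some $k\in\Z$. Our purpose is to give a simple proof of the following theorem of Leclere and Morier-Genoud.

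\begin{thm}[{\cite[Theorem 3]{LMG}}]\label{traces}
Up to a factor $\pm q^N$, the trace of any element of $\PG$ is a palindrome in $\Z[q]$ with positive coefficients.
\end{thm}

Positivity refers here to the nonzero coefficients, as it must, since $\Tr S_q=0$ and $\Tr R_q^2=1+q^2$. Corollary \ref{nogap} shows that for hyperbolic elements no coefficient is missing.

Several proofs are known. In \cite{LMG}, palindromicity comes from a reversal identity proved by a double induction. Positivity takes a second induction, later corrected by Jouteur \cite[\S2.3]{Jou}, and a normal form for negative continued fractions. Ren and Yanagawa \cite{RY} gave another proof, using $q$-transposes and the arithmetic of $q$-rationals. Kantarc\i{} O\u{g}uz \cite{KO} identified the traces with rank polynomials of circular fence posets, which are symmetric by \cite{KOR}. Kang and Lei \cite[\S4]{KL}, crediting Speyer, gave a shorter matrix proof of that symmetry.

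The closest work is that of Jouteur, Paris-Romaskevich and Thomas \cite[\S2.2]{JPT}. They deduce palindromicity from the fact, also noted by Simon \cite{Sim}, that the representations with parameters $q$ and $q^{-1}$ are generically conjugate. This follows from the description of the character variety by trace coordinates, or from the explicit conjugating matrix of \cite{Tho}, \cite{Jou}. That argument does not give positivity.

Our proof is the single induction of Proposition \ref{key}. Its ingredients are known. Cyclic reduction to positive words is the classical way to list the conjugacy classes of $\PSL(2,\Z)$, and the $q$-deformed positive words appear in \cite{MGO20}, \cite{KO}. Shortening words by the Cayley--Hamilton relation goes back to Vogt and Fricke, see \cite{Gol}. The normalization to determinant one, under which the two torsion generators have constant traces, is used in \cite{JPT}. Our observation is that, when the reduction is written in these two generators, palindromicity costs just one more line, namely \eqref{step}. One needs no character variety, conjugating matrix, reversal identity or continued fraction, and the proof quotes no other result.

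For completeness we also derive the other two theorems stated in the introduction of \cite{LMG}. They concern the $q$-deformation $[x]_q$ of a real number $x$. We set $[\infty]_q=\infty$.

\begin{thm}[{\cite[Theorem 1]{LMG}}]\label{modular}
For every $x\in\R$,
$$
[x+1]_q=q[x]_q+1,\qquad \left[-\frac1x\right]_q=-\frac{1}{q[x]_q}.
$$
\end{thm}

\begin{thm}[{\cite[Theorem 2]{LMG}}]\label{quadratic}
If $x$ is a real quadratic irrational, then
\begin{itemize}
\item[(i)] $[x]_q=\frac{\Rc\pm\sqrt{\Pc}}{\Sc}$ for some $\Rc,\Pc,\Sc\in\Z[q]$, where $\Pc$ is a palindrome;
\item[(ii)] $[x]_q$ is a root of a polynomial of degree two over $\Z[q]$;
\item[(iii)] $[x]_q$ is a fixed point of a nonscalar matrix in $\GL(2,\Z[q^{\pm1}])$;
\item[(iv)] the $q$-continued fraction of $[x]_q$ is eventually periodic.
\end{itemize}
\end{thm}

Section \ref{secmat} contains the whole proof of Theorem \ref{traces}. Section \ref{secnum} recalls the definition of $[x]_q$ and proves Theorem \ref{modular}, and Section \ref{secquad} combines the two results to obtain Theorem \ref{quadratic}. These last two sections condense arguments from \cite{LMG} and \cite{Jou}, and no novelty is claimed for them.

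\section{$q$-deformed matrices and their traces}\label{secmat}

\subsection{Two generators of finite order}
Write $q=t^2$ and put
$$
U:=R_qS_q=\begin{pmatrix}1&-1\\1&0\end{pmatrix},
\qquad
V:=-tS_q=\begin{pmatrix}0&t^{-1}\\-t&0\end{pmatrix}.
$$
Both matrices have determinant $1$. Direct multiplication gives
\begin{equation}\label{rel}
V^2=-\Id,\qquad U^2=U-\Id,\qquad U^3=-\Id,
\end{equation}
and
\begin{equation}\label{blocks}
UV=\begin{pmatrix}t&t^{-1}\\0&t^{-1}\end{pmatrix},
\qquad
U^2V=\begin{pmatrix}t&0\\t&t^{-1}\end{pmatrix}.
\end{equation}
A \emph{word} is a product, possibly empty, of the letters $U$ and $V$, without inverses. A \emph{rotation} of a word is a cyclic permutation of its letters. Rotations preserve the trace.

\subsection{Traces of words (proof of Theorem \ref{traces})}

\begin{prop}\label{key}
For every word $W$, the Laurent polynomial $\Tr W\in\Z[t^{\pm1}]$ is invariant under $t\mapsto t^{-1}$, and its nonzero coefficients all have the same sign.
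\end{prop}

\begin{proof}
We use induction on the length of $W$. The words $\Id$, $U$, $U^2$, $V$ have traces $2$, $1$, $-1$, $0$. If a rotation of $W$ contains $V^2$ or $U^3$, then deleting this factor only changes the sign of the trace, and the induction hypothesis applies.

Any other word, once rotated so as to end in $V$, is a product of blocks $UV$ and $U^2V$. By \eqref{blocks} its trace has nonnegative coefficients. If $W=(UV)^n$, this trace is $t^n+t^{-n}$. Otherwise $W$ has a rotation $U^2X$, and
\begin{equation}\label{step}
\Tr W=\Tr(UX)-\Tr X
\end{equation}
is invariant under $t\mapsto t^{-1}$, because the words $UX$ and $X$ are shorter than $W$.
\end{proof}

The classes of $R_qS_q$ and $S_q$ generate $\PG$ and have finite order. So any matrix $M_q\in\GL(2,\Z[q^{\pm1}])$ representing an element of $\PG$ equals $\pm t^kW$ for some word $W$ and some $k\in\Z$. By Proposition \ref{key}, the nonzero coefficients of $T(q):=\Tr M_q$ have a common sign, and
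\begin{equation}\label{centre}
T(q)=q^k\,T(q^{-1}),\qquad\text{where } q^k=\det M_q .
\end{equation}
This proves Theorem \ref{traces}. \qed

\subsection{An example and a refinement}
The blocks \eqref{blocks} are $t^{-1}R_q$ and $t^{-1}L_q$, where
$$
L_q:=R_qS_qR_q=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
$$

\begin{ex}
The first $q$-deformed Cohn matrix is $R_qL_q=q\,UVU^2V$. One application of \eqref{step} gives
$$
\Tr(UVU^2V)=\Tr(UVUV)-\Tr(UV^2)=t^2+t^{-2}+1,
$$
so that $\Tr(R_qL_q)=1+q+q^2$.
\end{ex}

The same reduction shows when a coefficient can vanish; compare the refinement given in \cite{RY}. We write $[a]_q=(1-q^a)/(1-q)$ for $a\in\Z$.

\begin{cor}\label{nogap}
Up to a factor $\pm q^N$, the trace $T$ of an element of $\PG$ is $0$, $1$, $1+q^n$ with $n\geq0$, or a polynomial of degree $n\geq2$ whose $n+1$ coefficients are all strictly positive. The last case occurs exactly when $|T(1)|>2$.
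\end{cor}

\begin{proof}
After rotations and deletions as above, either $T$ is one of $0,1,2$ up to $\pm q^N$, or we may take $T$ to be the trace of a product of $n\geq1$ factors $R_q$ and $L_q$. If only one of the two occurs, then $T=1+q^n$. Otherwise rotate the product into $m\leq n/2$ groups $R_q^aL_q^b$ with $a,b\geq1$. The upper left entry of such a group is $q^{a+b}+q[a]_q[b]_q$, which contains each of $q,\ldots,q^{a+b}$. There is no cancellation, so $T$ contains each of $q^m,\ldots,q^n$. By \eqref{centre} with $k=n$, the polynomial $T$ has degree $n$ and also contains $1,\ldots,q^{n-m}$, hence every power up to $q^n$. Setting $q=1$ gives the last assertion.
\end{proof}

\section{$q$-deformed numbers and the modular action}\label{secnum}

\subsection{$q$-rationals and $q$-irrationals}
Let $R,S,L$ be the values of $R_q,S_q,L_q$ at $q=1$. The group $\PSL(2,\Z)$ has the presentation $\langle R,S\mid S^2=(RS)^3=1\rangle$, see \cite{Alp}. By \eqref{rel}, there is therefore a homomorphism $M\mapsto M_q$ from $\PSL(2,\Z)$ to $\PG$ sending $R,S,L$ to $R_q,S_q,L_q$. Setting $q=1$ gives its inverse. The two groups act by M\"obius transformations on $\R\cup\{\infty\}$ and on $\Q((q))\cup\{\infty\}$ respectively.

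Let $x=[a_1,\ldots,a_{2m}]$ be the regular continued fraction of even length of a rational number, with $a_1\in\Z$ and $a_i\geq1$ for $i\geq2$. Its deformation is defined in \cite{MGO20}, \cite{LMG} by
\begin{equation}\label{qcf}
[x]_q:=[a_1]_q+\cfrac{q^{a_1}}{[a_2]_{q^{-1}}+\cfrac{q^{-a_2}}{\ddots+\cfrac{q^{a_{2m-1}}}{[a_{2m}]_{q^{-1}}}}}.
\end{equation}

The definition for irrational numbers rests on the stabilization theorem of \cite{MGO22}: \emph{if rationals $x_n$ converge to an irrational $x>1$, then each Taylor coefficient of $[x_n]_q$ is eventually constant, and the limit series depends only on $x$.} One sets $[x]_q:=\lim[x_n]_q$, a limit in the $q$-adic topology. The same formula defines $[x]_q$ for irrational $x<1$, where we check below that the limit exists.

\subsection{Proof of Theorem \ref{modular}}
From $R_q\cdot f=1+qf$ and $1/(L_q\cdot f)=1+q^{-1}/f$ one gets
$$
R_q^aL_q^b\cdot f=[a]_q+\frac{q^a}{[b]_{q^{-1}}+q^{-b}/f}.
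$$
Thus \eqref{qcf} says that $[x]_q=G_q\cdot\infty$, where $G=R^{a_1}L^{a_2}\cdots R^{a_{2m-1}}L^{a_{2m}}$ sends $\infty$ to $x$. Any other element of $\PSL(2,\Z)$ sending $\infty$ to $x$ has the form $GR^j$, and $R_q$ fixes $\infty$. Hence $[G\cdot\infty]_q=G_q\cdot\infty$ for every $G\in\PSL(2,\Z)$. Applying this to $G$ and to $MG$ gives
\begin{equation}\label{equiv}
[M\cdot x]_q=M_q\cdot[x]_q,\qquad M\in\PSL(2,\Z),
\end{equation}
for all $x\in\Q\cup\{\infty\}$. The cases $M=R$ and $M=S$ are the theorem for rational $x$.

Now let nonzero rationals $x_n$ converge to an irrational $x$, and choose an integer $j$ with $x+j>1$. The sequence $[x_n]_q=q^{-j}([x_n+j]_q-[j]_q)$ converges, and its limit depends only on $x$. Sums and products are $q$-adically continuous, so the identities
$$
[x_n+1]_q=q[x_n]_q+1,\qquad q\,[x_n]_q\,[-1/x_n]_q=-1
$$
pass to the limit. This proves Theorem \ref{modular}. Since $R$ and $S$ generate $\PSL(2,\Z)$, it also extends \eqref{equiv} to all real $x$. \qed

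\section{$q$-deformed quadratic irrationals}\label{secquad}

\subsection{Proof of Theorem \ref{quadratic}}
By Lagrange's theorem, the regular continued fraction $x=[a_1,a_2,\ldots]$ is eventually periodic. Choose a preperiod and a period, both of even length. The series $[x]_q$ is the limit of the fractions \eqref{qcf}, whose $i$-th level depends only on $a_i$ and on the parity of $i$. This gives (iv).

Let $G$ and $H$ be the products of powers of $R$ and $L$ attached to the preperiod and to the period. Then $M=GHG^{-1}$ fixes $x$. Both $R$ and $L$ occur in $H$, with positive exponents, so $\Tr M>2$ and $M$ is not triangular. Represent $M_q$ by a matrix
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$
with entries in $\Z[q]$, trace $T$ and determinant $q^k$. Then $C\neq0$, because $C(1)\neq0$. By \eqref{equiv} this matrix fixes $[x]_q$, that is,
$$
C[x]_q^2+(D-A)[x]_q-B=0.
$$
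This gives (iii) and (ii). Solving the equation,
$$
[x]_q=\frac{A-D\pm\sqrt{\Pc}}{2C},\qquad \Pc=T^2-4q^k .
$$
Finally \eqref{centre} yields $\Pc(q)=q^{2k}\Pc(q^{-1})$, which gives (i). \qed

\subsection{Example}
The golden ratio is fixed by $RL$, and $R_qL_q=\left(\begin{smallmatrix}q+q^2&1\\q&1\end{smallmatrix}\right)$. Taking the root that is a power series, one recovers the formula of \cite{MGO22}:
$$
\left[\frac{1+\sqrt5}{2}\right]_q=\frac{q^2+q-1+\sqrt{(1+q+q^2)^2-4q^2}}{2q}.
$$

\end{document}
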